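\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\betaN}{\beta\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title[Copies of $\beta\mathbb{N}$ in structure spaces]{Copies of $\beta\mathbb{N}$ in structure spaces of separable Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete proved that if $C(K)$ is a principal ideal of a separable Banach lattice, then $K$ has an increasing sequence of metrizable closed subsets $K_n$ such that every discrete sequence $x_n\notin K_n$ has closure $\beta\mathbb{N}$. We give a short proof of this theorem that uses only Urysohn's lemma and the basic properties of a lattice norm. We also deduce their conjecture that a product of two infinite compacta belongs to this class only if it is metrizable.
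\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach lattice and let $u\in E$ be positive and nonzero. Kakutani's representation theorem provides a compact Hausdorff space $K$ and a vector lattice isomorphism between $C(K)$ and the principal ideal
$$E_u=\bigcup_{r>0}\{y\in E: |y|\leq ru\},$$
under which the constant function $\one$ corresponds to $u$, cf. \cite{Schaefer72,Schaeferbook}. When $E_u$ is dense, $K$ is known as the structure space of $E$. The following class was introduced by Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{AMRT}.

\begin{defn}
A compact space is \emph{sick} if it is obtained in this way from a separable Banach lattice $E$.
\end{defn}

Metrizable compacta are sick, and so is $\betaN$, which comes from $E=c_0$. The main structural result of \cite{AMRT}, its Theorem 5.1, says that in any sick compactum a discrete sequence has closure $\betaN$ as soon as it escapes from a certain fixed sequence of metrizable closed sets $K_n$. Hence every nonmetrizable sick compactum contains $\betaN$. This consequence is quoted in the recent work of Niwi\'nski \cite{Niwinski}, but we know of no proof of the theorem other than the original one. Our purpose is to give a simpler one.

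Let us describe the difference. In \cite{AMRT}, the sets $K_n$ are superlevel sets of an auxiliary function on $K$, defined as an infimum. A semicontinuity estimate shows that they are closed. For metrizability, $C(K_n)$ is written as a quotient of $C(K)$, a corresponding quotient of $E$ is formed, and the induced operator between the two quotients is shown to be bounded below. The copies of $\betaN$ are then derived from a disjoint sequence in $C(K)$ all of whose subsequences have suprema.

In Section~\ref{SectionBetaN} we define $K_n$ as the polar of a ball. It is then closed by definition, and any countable dense set of functions separates its points. So the auxiliary function, the semicontinuity estimate, the two quotients and the operator between them all disappear. In the second half we need neither disjointness nor suprema: a function with prescribed values on the sequence is given by one series, and its values are read off from one inequality.

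The sets $K_n$ turn out to be the same as in \cite{AMRT}, and the idea of adding up bump functions with summable norms is also taken from there. Our metrizability argument is the classical one for the weak$^*$ topology on the dual ball of a separable normed space, and the truncation \eqref{eqh} below is a familiar device from partitions of unity.

The same section contains two by-products. The theorem extends to sequences that are not discrete, and a product of two infinite compacta is sick only if both factors are metrizable, as conjectured in \cite{AMRT}. The other result announced in the abstract of \cite{AMRT}, on analytic measures, already has a short proof, which we recall in Section~\ref{SectionMeasures} for completeness. We end with a question that remains open.

\section{Copies of $\betaN$}\label{SectionBetaN}

Given a sick compactum $K$, we identify $C(K)$ with the ideal $E_u$ of a separable Banach lattice $E$, so that $\one=u$. The symbol $\|\cdot\|$ always denotes \emph{the norm of $E$}. Thus $(C(K),\|\cdot\|)$ is separable, and every $h\in E$ with $0\leq h\leq\one$ belongs to $C(K)$. Recall also that inequalities in $E$ are preserved by norm limits. A sequence $\{x_n\}_n$ is \emph{discrete} if $x_n\notin\overline{\{x_m:m\neq n\}}$ for every $n\in\N=\{1,2,\ldots\}$.

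\begin{thm}[{\cite[Theorem 5.1]{AMRT}}]\label{main}
Every sick compactum $K$ has metrizable closed subsets $K_1\subseteq K_2\subseteq\cdots$, possibly empty, with the following property: whenever $\{x_n\}_n$ is a discrete sequence and $x_n\in K\setminus K_n$ for all $n$, the closure of $\{x_n:n\in\N\}$ is homeomorphic to $\betaN$.
\end{thm}

\begin{proof}
Consider the increasing sequence of closed sets
\begin{equation}\label{eqK}
K_n=\{t\in K: |f(t)|\leq 1\text{ for all }f\in C(K)\text{ with }\|f\|\leq 2^{-n}\}.
\end{equation}
Let $D$ be a countable dense subset of $(C(K),\|\cdot\|)$. Given $s\neq t$ in $K_n$, take $f\in C(K)$ with $f(s)=0$ and $f(t)=3$, and $d\in D$ with $\|f-d\|\leq 2^{-n}$. Then $d(s)\leq 1<2\leq d(t)$. So $D$ separates the points of the compact set $K_n$, which therefore embeds in $\R^D$ and is metrizable.

Now let $x_n\notin K_n$ be a discrete sequence. By \eqref{eqK}, there are $f_n\in C(K)$ with $\|f_n\|\leq 2^{-n}$ and $|f_n(x_n)|>1$. By Urysohn's lemma, there are $g_n\in C(K)_+$ with $g_n(x_m)=\delta_{nm}$. Define recursively
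\begin{equation}\label{eqh}
h_n=|f_n|\wedge g_n\wedge\Big(\one-\sum_{k<n}h_k\Big).
\end{equation}
By induction, $0\leq h_n\leq|f_n|$, $\sum_{k\leq n}h_k\leq\one$ and $h_n(x_m)=\delta_{nm}$. Hence, for any scalars $a_k\in[0,1]$, the series $h=\sum_k a_kh_k$ converges absolutely in $E$, and
$$a_nh_n\leq h\leq\one-(1-a_n)h_n\qquad\text{for every }n,$$
because all partial sums from the $n$-th on satisfy these inequalities. In particular $0\leq h\leq\one$, so $h\in C(K)$, and evaluating the inequalities at $x_n$ gives $h(x_n)=a_n$. Thus every $[0,1]$-valued function on $\{x_n:n\in\N\}$ extends continuously to the closure of this set, which is the defining property of $\betaN$.
\end{proof}

For comparison, the auxiliary function of \cite{AMRT} is
$$N(t)=\inf\{\|f\|: |f|\leq\one,\ f(t)=1\},$$
and $K_n=\{t:N(t)\geq 2^{-n}\}$. Indeed, if $f$ witnesses that $t\notin K_n$, then $\one\wedge|f/f(t)|$ witnesses that $N(t)<2^{-n}$, and in the other direction one replaces $f$ by $2^{-n}f/\|f\|$. The second half of our proof only requires that $|f_n(x_n)|\geq1$ and $\sum_n\|f_n\|<\infty$. So, like the original one, it applies to every discrete sequence with $\sum_nN(x_n)<\infty$.

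\begin{cor}[{\cite[Corollary 5.2]{AMRT}}]\label{corsubspace}
A closed subspace $S$ of a sick compactum either is metrizable or contains a copy of $\betaN$.
\end{cor}

\begin{proof}
We argue as in \cite{AMRT}. If some $S\setminus K_n$ is finite, then $S$ consists of $S\cap K_n$ and finitely many isolated points, so it is metrizable. Otherwise, choose distinct points $x_n\in S\setminus K_n$. Every infinite Hausdorff space has an infinite discrete subspace, so we may pass to a discrete subsequence. Since the sets $K_n$ increase, we still have $x_n\notin K_n$ after renumbering, and Theorem~\ref{main} applies.
\end{proof}

It is shown in \cite[Corollary 5.3]{AMRT} that at least one factor of a sick product $K\times L$ is metrizable. The next corollary proves the conjecture stated there and answers \cite[Problem 8.6]{AMRT} in the negative. The argument is in the spirit of the classical fact that a product of two infinite compacta is never an $F$-space.

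\begin{cor}
If $K$ and $L$ are infinite compacta and $K\times L$ is sick, then both $K$ and $L$ are metrizable.
\end{cor}

\begin{proof}
Suppose, for instance, that $K$ is not metrizable. Let $Z_n\subseteq K\times L$ be the sets given by Theorem~\ref{main}, and let $P_n\subseteq K$ be the projection of $Z_{2n}$. The sets $P_n$ are compact, metrizable and increasing. As in the proof of Corollary~\ref{corsubspace}, there is a discrete sequence $x_n\in K\setminus P_n$. Take distinct points $y_n\in L$ and a cluster point $(x,y)$ of the sequence $(x_n,y_n)$. After discarding at most one term, $y_n\neq y$ for all $n$. Then
$$z_{2n-1}=(x_n,y_n),\qquad z_{2n}=(x_n,y)$$
defines a discrete sequence with $z_m\notin Z_m$ for all $m$, so its closure is a copy of $\betaN$. In $\betaN$, disjoint sets of isolated points have disjoint closures. But $(x,y)$ lies both in the closure of the odd terms and in that of the even terms, a contradiction.
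\end{proof}

Since \eqref{eqh} does not ask for disjoint neighborhoods of the points $x_n$, it also works for sequences that are not discrete.

\begin{prop}
Let $K$ be sick, let $K_n$ be as in \eqref{eqK}, and let $X=\{x_n:n\in\N\}$, where the points $x_n\in K\setminus K_n$ are arbitrary. Then every bounded continuous function on $X$ extends continuously to $K$. That is, $\overline{X}=\beta X$.
\end{prop}

\begin{proof}
Let $A,B\subseteq X$ be such that some continuous function on $X$ equals $1$ on $A$ and $0$ on $B$. By Urysohn's extension theorem \cite[1.17]{GJ}, it is enough to find, for each such pair, a continuous function on $K$ with the same property.

Neither of $A$ and $B$ meets the closure of the other. So, if $x_n$ belongs to one of them, we can choose $g_n\in C(K)_+$ that vanishes on the other and has $g_n(x_n)=1$. For the remaining $n$, put $g_n=0$. Take $f_n$ as before and define $h_n$ by \eqref{eqh}. Again $0\leq h_n\leq|f_n|$ and $\sum_{k\leq n}h_k\leq\one$. Therefore the series
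$$h_A=\sum_{k:\,x_k\in A}h_k,\qquad h_B=\sum_{k:\,x_k\in B}h_k$$
converge in $E$ to positive vectors with $h_A+h_B\leq\one$, and so $h_A,h_B\in C(K)$. If $x_n\in A$, then the minimum in \eqref{eqh} at the point $x_n$ is attained by the last term, so $\sum_{k\leq n}h_k(x_n)=1$. Only indices with $x_k\in A$ contribute to this sum, hence $h_A(x_n)=1$. In the same way $h_B=1$ on $B$, which forces $h_A=0$ on $B$.
\end{proof}

\section{Analytic measures}\label{SectionMeasures}

A finite regular Borel measure $\mu$ on $K$ is \emph{strictly positive} if no nonempty open set is null. Following \cite{AMRT}, it is \emph{analytic} if $L_1(\mu)$ is separable and the canonical image of $C(K)$ is an analytic subset of $L_1(\mu)$. The result below is independent of Section~\ref{SectionBetaN}. Its proof is that of \cite{AMRT}, and we claim no simplification of it.

\begin{thm}[{\cite[Theorem 3.2]{AMRT}}]
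Every sick compactum $K$ carries a strictly positive analytic measure.
\end{thm}

\begin{proof}
Let $\{x_k^*\}_k$ be norm-one functionals that separate the points of $E$. The functional $\sum_k2^{-k}|x_k^*|$ is strictly positive and has norm at most one. On $C(K)$ it is thus represented by a strictly positive measure $\mu$ with $\int|f|\,d\mu\leq\|f\|$. The canonical map $(C(K),\|\cdot\|)\longrightarrow L_1(\mu)$ is then continuous with dense range, so $L_1(\mu)$ is separable. Its domain $E_u$ is an $F_\sigma$ subset of the Polish space $E$, so its range is analytic.
\end{proof}

\section{An open question}

The conclusion of Theorem~\ref{main} passes to closed subspaces, whereas being sick does not: $\betaN\setminus\N$ is not sick \cite[Section 2]{AMRT}. So that conclusion does not characterize the class, and our arguments leave open the following problem from \cite{AMRT}.

\begin{prob}
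Which topological conditions, stated without reference to Banach lattices, single out the sick compacta?
\end{prob}

\end{document}
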